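\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[On ball coverings and Poincar\'e-Sobolev inequalities]{On ball coverings and Poincar\'e-Sobolev inequalities for Choquet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

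\begin{document}

\begin{abstract}
We give a short proof of the Poincar\'e-Sobolev inequality of Harjulehto and Hurri-Syrj\"anen for Choquet integrals with respect to the Hausdorff content $\Ha^\delta_\infty$ in bounded John domains, in the whole range of its parameters. The tools are Jensen's inequality, Tonelli's theorem, and the $5r$-covering theorem. A variant of the argument relaxes the condition $p>\delta/n$ to $p>\max\{0,\delta-n+1\}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $n\ge 2$ and $\Ha^\delta_\infty$ is the Hausdorff content of dimension $\delta$ in $\Rn$. Our aim is a direct proof of the main theorem of P.~Harjulehto and R.~Hurri-Syrj\"anen \cite[Theorem 3.7]{HH23}. Their result is contained in Theorem~\ref{thm:main} below and reads as follows.

\begin{corollary}\label{cor:main}
Let $\delta\in(0,n]$, $\kappa\in[0,1)$, and $p\in(\delta/n,\delta)$, and write
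\begin{equation}\label{exponents}
\eta:=\delta-\kappa p,\qquad q:=\frac{p(\delta-\kappa p)}{\delta-p}.
\end{equation}
In a bounded $(\alpha,\beta)$-John domain $\Omega\subset\Rn$ every $u\in C^1(\Omega)$ satisfies
\begin{equation}\label{PS}
\inf_{b\in\R}\Big(\int_\Omega|u-b|^q\,d\Ha^{\eta}_\infty\Big)^{\frac1q}
\le c(n,\delta,\kappa,p,\alpha,\beta)\Big(\int_\Omega|\nabla u|^p\,d\Ha^\delta_\infty\Big)^{\frac1p}.
\end{equation}
\end{corollary}

The same lemmas give the $(p,p)$-Poincar\'e inequality of \cite{HH23} with a better dependence on the John constants, Theorem~\ref{thm:Poincare}, and the inequalities for compactly supported functions, Theorem~\ref{thm:zero}.

In \cite{HH23} the function $|u-b|$ is bounded by a Riesz potential, and the potential by a fractional maximal function. The difficult step is then supplied by the strong-type inequality of D.~R.~Adams for the fractional maximal operator between two Hausdorff contents, \cite[Theorem 7(a)]{Ad98}. As explained in \cite[Section 2]{HH23}, the maximal inequalities rely on the countable sublinearity of a Choquet integral, which comes from a strongly subadditive dyadic content \cite{YY} and a theorem of non-additive measure theory \cite[Theorem 6.3]{Den}. The Lorentz space version of L.~Huang, Y.~Cao, D.~Yang, and C.~Zhuo \cite{HCYZ} also starts from Adams's inequality. When $\kappa=0$, the maximal inequality has short proofs by J.~Orobitg and J.~Verdera \cite{OV} and by Y.-W.~B.~Chen, K.~H.~Ooi, and D.~Spector \cite{COS}. The first uses sublinearity. The second uses a dyadic content, Mel'nikov's covering lemma, a comparison of two capacitary maximal functions, and interpolation.

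We avoid this theory by leaving the Choquet integral at the first step. Covering the level sets of $|\nabla u|$ gives balls $B_i=B(x_i,r_i)$ and heights $a_i$ with $|\nabla u|\le\sup_i a_i\chi_{B_i}$. For an exponent $s<p$ and a level $\tau$, we put the point mass $a_i^sr_i^\delta$ at $x_i$ whenever $a_i>\tau$. The result is an ordinary measure, so the $5r$-covering theorem applies to it. Outside the balls where this measure is concentrated we bound $u$ pointwise, and one integration in $\tau$ gives \eqref{PS}. We need no dyadic content, no sublinearity, and no maximal or interpolation theorem. The cases $p<1$, $\kappa>0$, and $\delta=n$ require no separate treatment.

The closest earlier arguments are those of \cite{OV} and \cite{COS}, and the individual devices are classical. Lemma~\ref{lem:cover} is the opening step of the proof in \cite{OV}, and Lemma~\ref{lem:average} is a discrete form of \cite[Lemma 3]{OV}. Discarding the balls where a measure is concentrated goes back to H.~Cartan \cite{Car}; see also \cite{BZ}. Splitting a potential at a radius is the method of L.~I.~Hedberg \cite{Hed}. Cutting at a height and lowering the exponent is the idea of Marcinkiewicz, used for contents in \cite{COS}. Our contribution is to apply these devices to the point masses of the covering, Lemma~\ref{lem:exceptional}.

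The last section is not needed for Corollary~\ref{cor:main}. There we show that the method gives \eqref{PS} whenever $\max\{0,\delta-n+1\}<p<\delta$, Theorem~\ref{thm:small}, and that the lower bound cannot be decreased, Example~\ref{ex:sharp}. If $\delta<n$, this range contains $p=\delta/n$. For that exponent weak-type estimates were proved in \cite{HH24} and \cite{HCYZ}. The strong inequality was proved in \cite{HH26} for compactly supported functions when $\eta\ge n-1$, and the general case is described there as open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hausdorff content and ball coverings}

Balls are open, and $f_B:=|B|^{-1}\int_Bf\,dx$ is the Lebesgue average of $f$ over a ball $B$. Functions on a domain $\Omega$ are extended by zero to $\Rn$. The supremum of an empty family of functions is zero.

\begin{definition}
For $0<\delta\le n$ the Hausdorff content of $E\subset\Rn$ is
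\[
\Ha^\delta_\infty(E):=\inf\Big\{\sum_i r_i^\delta: E\subset\bigcup_iB(x_i,r_i)\Big\},
\]
the coverings being finite or countable. The Choquet integral of a function $f\ge0$ over $\Omega$ is
\[
\int_\Omega f\,d\Ha^\delta_\infty:=\int_0^\infty\Ha^\delta_\infty\big(\{x\in\Omega:f(x)>t\}\big)\,dt.
\]
\end{definition}

A change of variables shows that for $q>0$
\begin{equation}\label{layer}
\int_\Omega f^q\,d\Ha^\delta_\infty=q\int_0^\infty t^q\,\Ha^\delta_\infty\big(\{x\in\Omega:f(x)>t\}\big)\,\frac{dt}{t}.
\end{equation}

We use the $5r$-covering theorem \cite[Theorem 1.2]{Hei}: \emph{every family of balls in $\Rn$ with bounded radii has a finite or countable disjoint subfamily such that the concentric balls with five times the radii cover the union of the original family.}

The first lemma replaces a Choquet integral by a sum.

\begin{lemma}\label{lem:cover}
Let $0<\delta\le n$, $p>0$, and $\ve_p:=4^{-p}(2^p-1)$. If $f:\Omega\to[0,\infty)$ and $\int_\Omega f^p\,d\Ha^\delta_\infty<\ve_p$, then there are balls $B_i=B(x_i,r_i)$ and numbers $a_i>0$, $i=1,2,\dots$, such that
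\[
f\le\sup_i a_i\chi_{B_i}\qquad\text{and}\qquad\sum_i a_i^pr_i^\delta\le1.
\]
\end{lemma}

\begin{proof}
For $k\in\Z$ the set $F_k:=\{2^k<f\le2^{k+1}\}$ lies in $\{f^p>t\}$ for all $t$ in the interval $(2^{(k-1)p},2^{kp})$, whose length is $\ve_p2^{(k+1)p}$. Hence $\sum_k2^{(k+1)p}\Ha^\delta_\infty(F_k)<1$. Cover each $F_k$ by balls so that this sum stays below $1$ when $\Ha^\delta_\infty(F_k)$ is replaced by the sum of the $\delta$th powers of their radii. Give these balls the height $a_i=2^{k+1}$.
\end{proof}

In the next two lemmas $f$ is a measurable function with $0\le f\le\sup_ia_i\chi_{B_i}$, for some finite or countable family of balls $B_i=B(x_i,r_i)$ and numbers $a_i>0$.

\begin{lemma}\label{lem:average}
If $0<\delta\le n$ and $s\ge\delta/n$, then for every ball $B(x,r)$
\[
f_{B(x,r)}\le\Big(r^{-\delta}\sum_ia_i^sr_i^\delta\Big)^{\frac1s}.
\]
\end{lemma}

\begin{proof}
Let $m:=sn/\delta\ge1$. By Jensen's inequality, and since $n/\delta\ge1$,
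\[
(f_{B(x,r)})^m\le(f^m)_{B(x,r)}\le\sum_ia_i^m\Big(\frac{r_i}{r}\Big)^n
\le\Big(\sum_ia_i^s\Big(\frac{r_i}{r}\Big)^\delta\Big)^{\frac n\delta}.\qedhere
\]
\end{proof}

This bound is sufficient for large radii. For small radii we improve it outside a set of controlled content.

\begin{lemma}\label{lem:exceptional}
Let $0<\eta\le\delta\le n$, $s\ge\delta/n$, and $\theta:=(\delta-\eta)/s$. For all $\tau,\lambda>0$ there is a set $E\subset\Rn$ such that
\begin{equation}\label{size}
\Ha^\eta_\infty(E)\le10^\eta\lambda^{-s}\sum_{a_i>\tau}a_i^sr_i^\delta
\end{equation}
and $f_{B(x,r)}\le\tau+2\lambda r^{-\theta}$ for all $x\notin E$ and $r>0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of the point masses $a_i^sr_i^\delta$ at $x_i$ over all $i$ with $a_i>\tau$. If $\mu(\Rn)=\infty$, take $E=\Rn$. Otherwise let $E$ be the union of all balls $B(y,2\rho)$ with $\mu(B(y,2\rho))>\lambda^s\rho^\eta$. Their radii are bounded, so there are disjoint balls $B(y_j,2\rho_j)$ among them such that the balls $B(y_j,10\rho_j)$ cover $E$. Since $\sum_j\rho_j^\eta\le\lambda^{-s}\mu(\Rn)$, we have \eqref{size}.

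Let $x\notin E$, so that $\mu(B(x,2\rho))\le\lambda^s\rho^\eta$ for every $\rho>0$. Fix $r>0$ and put $I:=\{i:a_i>\tau,\ x_i\in B(x,2r)\}$. Suppose that $B_i$ meets $B(x,r)$, $a_i>\tau$, and $i\notin I$. Then $2r\le|x-x_i|<r+r_i$, whence $r_i>r$ and $x_i\in B(x,2r_i)$. Thus $a_i^sr_i^\delta\le\mu(B(x,2r_i))\le\lambda^sr_i^\eta$, and so $a_i\le\lambda r_i^{-\theta}\le\lambda r^{-\theta}$. We have shown that
\begin{equation}\label{split}
\begin{gathered}
f\le\tau+\lambda r^{-\theta}+\sup_{i\in I}a_i\chi_{B_i}\quad\text{in }B(x,r),\\
r^{-\delta}\sum_{i\in I}a_i^sr_i^\delta=r^{-\delta}\mu(B(x,2r))\le(\lambda r^{-\theta})^s.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:average} the average of the supremum over $B(x,r)$ is at most $\lambda r^{-\theta}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inequalities for $C^1$-functions in John domains}

We use the same form of the John condition as \cite{HH23}.

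\begin{definition}
Let $0<\alpha\le\beta<\infty$. A bounded domain $\Omega\subset\Rn$ is an $(\alpha,\beta)$-John domain with center $x_0\in\Omega$ if for every $x\in\Omega$ there is a curve $\gamma:[0,\ell]\to\Omega$ from $x$ to $x_0$, parametrized by arc length, with $\ell\le\beta$ and $\dist(\gamma(t),\partial\Omega)\ge\alpha t/\beta$ for $0\le t\le\ell$.
\end{definition}

We write $\rho_0:=\dist(x_0,\partial\Omega)$ and $B_0:=B(x_0,\rho_0/2)$. Every point of $\Omega$ is within distance $\beta$ of $x_0$, and hence $\rho_0\le\beta$.

The following lemma is a form of the classical potential estimate in John domains, \cite{Res}, \cite{Mar}. We include the usual proof by averaging over a family of curves.

\begin{lemma}\label{lem:John}
If $\Omega$ is a bounded $(\alpha,\beta)$-John domain, $u\in C^1(\Omega)$, and $f:=|\nabla u|$, then for every $x\in\Omega$
\[
|u(x)-u_{B_0}|\le\Big(\frac{4\beta}{\alpha}\Big)^n\int_0^{2\beta}f_{B(x,r)}\,dr.
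\]
\end{lemma}

\begin{proof}
Let $T:=\max\{\ell,\rho_0\}\le\beta$ and extend the curve of $x$ by $\gamma(t):=x_0$ for $\ell\le t\le T$. For $z\in B(0,1)$ and $0\le t\le T$ set
\begin{equation}\label{curves}
\Gamma_z(t):=\gamma(t)+\sigma(t)z,\qquad\sigma(t):=\tfrac12\min\big\{t,\dist(\gamma(t),\partial\Omega)\big\}.
\end{equation}
Then $\alpha t/(2\beta)\le\sigma(t)\le t/2$, and $\Gamma_z$ is a $2$-Lipschitz curve in $\Omega$ from $x$ to $x_0+\rho_0z/2$. Therefore
\begin{equation}\label{along}
|u(x)-u(x_0+\rho_0z/2)|\le2\int_0^Tf(\Gamma_z(t))\,dt.
\end{equation}
We average over $z$ and use the inclusion $B(\gamma(t),\sigma(t))\subset B(x,2t)$:
\[
|u(x)-u_{B_0}|\le2\int_0^Tf_{B(\gamma(t),\sigma(t))}\,dt\le2\Big(\frac{4\beta}{\alpha}\Big)^n\int_0^Tf_{B(x,2t)}\,dt.\qedhere
\]
\end{proof}

We can now prove the main result, which implies Corollary~\ref{cor:main}.

\begin{theorem}\label{thm:main}
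Let $\delta\in(0,n]$, $\kappa\in[0,1)$, $p\in(\delta/n,\delta)$, and let $\eta$ and $q$ be as in \eqref{exponents}. In a bounded $(\alpha,\beta)$-John domain $\Omega$ every $u\in C^1(\Omega)$ satisfies
\[
\Big(\int_\Omega|u-u_{B_0}|^q\,d\Ha^\eta_\infty\Big)^{\frac1q}
\le c(n,\delta,\kappa,p)\Big(\frac\beta\alpha\Big)^n\Big(\int_\Omega|\nabla u|^p\,d\Ha^\delta_\infty\Big)^{\frac1p}.
\]
\end{theorem}

\begin{proof}
Write $f:=|\nabla u|$. By homogeneity it suffices to bound the left hand side by $c(\beta/\alpha)^n$ when $\int_\Omega f^p\,d\Ha^\delta_\infty<\ve_p$. Take $B_i$ and $a_i$ from Lemma~\ref{lem:cover}. Let $s$ be the midpoint of the interval $(\max\{\delta/n,\kappa p\},p)$. Then $\theta:=(\delta-\eta)/s=\kappa p/s<1$.

Given $\tau>0$, put $R:=\tau^{-p/\delta}$ and let $E_\tau$ be the set of Lemma~\ref{lem:exceptional} with $\lambda=\tau R^\theta$. Since $\lambda^{-s}=\tau^{-s}R^{\eta-\delta}=\tau^{p-s}R^\eta$, we have
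\begin{equation}\label{Etau}
R^{-\eta}\Ha^\eta_\infty(E_\tau)\le10^\eta\tau^{p-s}\sum_{a_i>\tau}a_i^sr_i^\delta.
\end{equation}
Let $x\in\Omega\setminus E_\tau$. Lemma~\ref{lem:exceptional} for $r\le R$, and Lemma~\ref{lem:average} with the exponent $p$ for $r>R$, give
\[
f_{B(x,r)}\le
\begin{cases}
3\tau(R/r)^\theta,& r\le R,\\
r^{-\delta/p}=\tau(R/r)^{\delta/p},& r>R.
\end{cases}
\]
As $\theta<1<\delta/p$, we can integrate in $r$, and Lemma~\ref{lem:John} yields
\[
|u(x)-u_{B_0}|\le K\tau R,\qquad K:=\Big(\frac{4\beta}{\alpha}\Big)^n\Big(\frac{3}{1-\theta}+\frac{p}{\delta-p}\Big).
\]
Thus $\{x\in\Omega:|u(x)-u_{B_0}|>t\}\subset E_\tau$ for $t=K\tau R=K\tau^{1-p/\delta}$. We make this substitution in \eqref{layer}. Since $t^q=K^qR^{-\eta}$ and $q(1-p/\delta)=p\eta/\delta\le p$, inequality \eqref{Etau} and Tonelli's theorem give
\begin{equation}\label{final}
\begin{split}
\int_\Omega|u-u_{B_0}|^q\,d\Ha^\eta_\infty
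&\le pK^q\,10^\eta\sum_ia_i^sr_i^\delta\int_0^{a_i}\tau^{p-s}\,\frac{d\tau}{\tau}\\
&=\frac{10^\eta p}{p-s}K^q\sum_ia_i^pr_i^\delta\le\frac{10^\eta p}{p-s}K^q.
\end{split}
\end{equation}
Taking the $q$th root completes the proof.
\end{proof}

\begin{remark}
Apart from Lemma~\ref{lem:John}, the proof does not use that $f$ is the length of a gradient. By Tonelli's theorem $\int_0^\infty f_{B(x,r)}\,dr$ is a constant multiple of $\int_\Rn f(y)|x-y|^{1-n}\,dy$. So the argument also gives the bound for the Riesz potential which is recorded in \cite[Section 3]{HH23}.
\end{remark}

The next theorem is \cite[Theorem 3.2]{HH23}, with $(\beta/\alpha)^{np}$ in place of $(\beta/\alpha)^{2np}$.

\begin{theorem}\label{thm:Poincare}
Let $\delta\in(0,n]$ and $p>\delta/n$. In a bounded $(\alpha,\beta)$-John domain $\Omega$ every $u\in C^1(\Omega)$ satisfies
\[
\int_\Omega|u-u_{B_0}|^p\,d\Ha^\delta_\infty\le c(n,\delta,p)\,\beta^p\Big(\frac\beta\alpha\Big)^{np}\int_\Omega|\nabla u|^p\,d\Ha^\delta_\infty.
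\]
\end{theorem}

\begin{proof}
Normalize $f=|\nabla u|$ and choose $B_i$ and $a_i$ as before. Use Lemma~\ref{lem:exceptional} with $\eta=\delta$, $s=\delta/n$, and $\lambda=\tau$. Outside a set whose content is at most $10^\delta\tau^{-s}\sum_{a_i>\tau}a_i^sr_i^\delta$ we have $f_{B(x,r)}\le3\tau$ for all $r$, and hence $|u(x)-u_{B_0}|\le K\tau$ with $K:=6\beta(4\beta/\alpha)^n$. The substitution $t=K\tau$ in \eqref{layer} gives \eqref{final} with $q=p$ and $\eta=\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inequalities for compactly supported functions}

For $u\in C^1_0(\Omega)$ rays take the place of the curves \eqref{curves}. With $f=|\nabla u|$ we have
\begin{equation}\label{rays}
|u(x)|\le\int_0^\infty f(x+tz)\,dt\qquad\text{for }0<|z|<1.
\end{equation}
This leads to \cite[Theorem 4.2]{HH23}.

\begin{theorem}\label{thm:zero}
Let $\Omega\subset\Rn$ be a domain, $\delta\in(0,n]$, and $u\in C^1_0(\Omega)$.
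\begin{itemize}
\item[(a)] If $\Omega$ is bounded and $p>\delta/n$, then
\[
\int_\Omega|u|^p\,d\Ha^\delta_\infty\le c(n,\delta,p)\diam(\Omega)^p\int_\Omega|\nabla u|^p\,d\Ha^\delta_\infty.
\]
\item[(b)] If $\kappa\in[0,1)$ and $p\in(\delta/n,\delta)$, then, with $\eta$ and $q$ as in \eqref{exponents},
\[
\Big(\int_\Omega|u|^q\,d\Ha^\eta_\infty\Big)^{\frac1q}\le c(n,\delta,\kappa,p)\Big(\int_\Omega|\nabla u|^p\,d\Ha^\delta_\infty\Big)^{\frac1p}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Averaging \eqref{rays} over $z$ gives $|u(x)|\le\int_0^\infty f_{B(x,r)}\,dr$. With this in place of Lemma~\ref{lem:John}, the proof of Theorem~\ref{thm:main} gives (b). For (a) let $D:=\diam(\Omega)$. If $x\in\Omega$ and $r\ge D$, then $f_{B(x,r)}=(D/r)^nf_{B(x,D)}$. Hence the proof of Theorem~\ref{thm:Poincare} applies with $K=6D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
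\section{Inequalities for small exponents}

The condition $p>\delta/n$ was needed only because of Lemma~\ref{lem:average}. It can be weakened by raising \eqref{along} to the power $s$ before averaging over $z$.

\begin{theorem}\label{thm:small}
Corollary~\ref{cor:main} and Theorem~\ref{thm:zero}(b) hold for all $\delta\in(0,n]$, $\kappa\in[0,1)$, and $\max\{0,\delta-n+1\}<p<\delta$.
\end{theorem}

\begin{proof}
We may assume that $p\le\delta/n$, so that $p\le1$. Consider first a John domain. Fix $x\in\Omega$ and its curves \eqref{curves}. For $r>0$, $\max\{0,\delta-n+1\}<s\le1$, and a Borel function $g\ge0$, put $J_r:=[r/4,r/2]\cap[0,T]$ and
\[
A_s(g,r):=\frac{1}{|B(0,1)|}\int_{B(0,1)}\Big(\frac1r\int_{J_r}g(\Gamma_z(t))\,dt\Big)^s dz.
\]
This quantity is monotone, countably subadditive, and homogeneous of degree $s$ in $g$. It depends only on the values of $g$ in $B(x,r)$, and $A_s(1,r)\le1$.

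We claim that $A_s(\chi_{B(y,\rho)},r)\le c(\rho/r)^\delta$ for every ball $B(y,\rho)$. This is clear if $\rho\ge r$. If $\rho<r$, divide $J_r$ into at most $r/\rho$ intervals of length at most $\rho$. If $\Gamma_z$ meets $B(y,\rho)$ during the interval starting at $t$, then $|\gamma(t)+\sigma(t)z-y|<3\rho$. This confines $z$ to a ball of radius $3\rho/\sigma(t)\le24\beta\rho/(\alpha r)$. Summing over the intervals, we obtain
\[
A_s(\chi_{B(y,\rho)},r)\le\frac r\rho\Big(\frac\rho r\Big)^s\Big(\frac{24\beta\rho}{\alpha r}\Big)^n\le c\Big(\frac\rho r\Big)^\delta,
\]
because $n-1+s>\delta$. The claim gives a substitute for Lemma~\ref{lem:average}:
\begin{equation}\label{substitute}
A_s\Big(\sup_ia_i\chi_{B_i},r\Big)\le c\,r^{-\delta}\sum_ia_i^sr_i^\delta.
\end{equation}

Now let $s$ be the midpoint of $(\max\{\delta-n+1,\kappa p\},p)$. Normalize $f$ and define $B_i$, $a_i$, $\theta$, $R$, and $E_\tau$ as in the proof of Theorem~\ref{thm:main}. The proofs of \eqref{size} and \eqref{split} work for every $s>0$, so \eqref{Etau} holds. Suppose that $x\notin E_\tau$. If $r\le R$, then \eqref{split} and \eqref{substitute} give $A_s(f,r)\le c\tau^s(R/r)^{\theta s}$. If $r>R$, then Jensen's inequality and \eqref{substitute} with the exponent $p$ give
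\[
A_s(f,r)\le A_p(f,r)^{s/p}\le c\tau^s(R/r)^{\delta s/p}.
\]
The intervals $J_{2^jR}$, $j\in\Z$, cover $(0,T]$. Since $\theta<1<\delta/p$, inequality \eqref{along} implies
\[
\frac1{|B_0|}\int_{B_0}|u(x)-u(y)|^s\,dy\le2^s\sum_{j\in\Z}(2^jR)^sA_s(f,2^jR)\le c(\tau R)^s.
\]
Let $b$ be a median of $u$ in $B_0$ with respect to the Lebesgue measure. Then $|u(x)-u(y)|\ge|u(x)-b|$ for all $y$ in at least half of $B_0$. Hence $|u-b|\le K\tau R$ in $\Omega\setminus E_\tau$, with $K=K(n,\delta,\kappa,p,\alpha,\beta)$, and \eqref{final} holds with $b$ in place of $u_{B_0}$.

For $u\in C^1_0(\Omega)$ the same argument applies with $\gamma(t)=x$, $\sigma(t)=t$, and $T=\infty$. In this case \eqref{rays} gives $|u(x)|^s\le c(\tau R)^s$ directly.
\end{proof}

We do not treat the borderline $p=\delta-n+1$. Below it both inequalities fail.

\begin{example}\label{ex:sharp}
Let $0<p<\delta-n+1$, $\Omega:=B(0,3)$, and $0<\ve<1$. Choose $u\in C^1_0(\Omega)$ with $u=1$ in $B(0,1)$, $u=0$ outside $B(0,1+\ve)$, and $|\nabla u|\le2/\ve$. The support of $\nabla u$ can be covered by $c(n)\ve^{1-n}$ balls of radius $\ve$. Thus
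\[
\int_\Omega|\nabla u|^p\,d\Ha^\delta_\infty\le c\,\ve^{\delta-n+1-p}\to0\qquad\text{as }\ve\to0.
\]
On the other hand, for every $b\in\R$ we have $|u-b|\ge1/2$ in some ball of radius $1/2$ contained in $\Omega$. A covering of this ball satisfies $\sum_ir_i^\eta\ge(\sum_ir_i^n)^{\eta/n}\ge2^{-\eta}$. Hence $\int_\Omega|u-b|^q\,d\Ha^\eta_\infty\ge2^{-q-\eta}$ for all $\ve$ and $b$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
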